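\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\zt}{\widetilde{\zeta}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Modular relations for Koshliakov zeta functions]{Koshliakov zeta functions: modular relations of every weight and their completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit and Gupta extended Ramanujan's formula for $\zeta(2m+1)$ to the Koshliakov zeta function $\zeta_p(s)$. We extend their formula from odd integers to every complex exponent, and from one zeta function to a pair of solutions of Koshliakov's functional equation. We then show that the list of relations is complete. As functions of the parameters, the values and derivatives of $\zeta_p(s)$ and of its Lambert series satisfy no algebraic relations beyond those generated by the formulas of Euler and Ramanujan type. In particular, $\zeta_p(3),\zeta_p(5),\dots$ are algebraically independent for all but countably many $p>0$. We also show that $\zeta_p(-2k-1)$ and $\eta_p(2k)$, for which Dixit and Gupta asked for closed forms, satisfy no algebraic differential equation in $p$.
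\end{abstract}
\maketitle
\tableofcontents

\section{Ramanujan's formula in Koshliakov's setting}

Ramanujan's formula for $\zeta(2m+1)$ describes the behaviour of the Lambert series $\sum_{n\ge1} n^{-2m-1}/(e^{2\pi nx}-1)$ under $x\mapsto1/x$. Its history is told in \cite{BS}. It is one identity among many, for these series are also periodic, satisfy Hecke relations and, when $m<0$, obey Ramanujan's differential equations.

In a memoir written in a labour camp, Koshliakov \cite{K} constructed a one-parameter deformation of the theory of $\zeta(s)$. For $p>0$, let $\la_j=\la_j(p)\in(j-\frac12,j)$ be the positive roots of $p\sin\pi\la+\la\cos\pi\la=0$. His first zeta function, and the Lambert series attached to it, are
\begin{align*}
\zeta_p(s)&=\sum_{j=1}^\infty\frac{p^2+\la_j^2}{p(p+\frac1\pi)+\la_j^2}\,\la_j^{-s}&&(\Re s>1),\\
L_{p,q}(w,x)&=\sum_{j=1}^\infty\frac{p^2+\la_j^2}{p(p+\frac1\pi)+\la_j^2}\cdot\frac{\la_j^{-w}}{\frac{q+\la_jx}{q-\la_jx}\,e^{2\pi\la_jx}-1}&&(q>0,\ w\in\CC,\ \Re x>0).
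\end{align*}
The classical objects are the limits as $p,q\to\infty$. Dixit and Gupta revived this theory and proved \cite[Theorem 4.1]{DG} that Ramanujan's formula survives the deformation. For every integer $m\ne0$,
\begin{align}\label{dg}
\tfrac12\zeta_p(2m+1)+L_{p,p}(2m+1,x)&=(-x^2)^m\left\{\tfrac12\zeta_p(2m+1)+L_{p,p}(2m+1,1/x)\right\}\nonumber\\
&\quad-\frac1\pi\sum_{j=0}^{m+1}(-1)^j\zeta_p(2j)\zeta_p(2m+2-2j)x^{2j-1}.
\end{align}
They also treated $m=0$, and generalized a modular relation from page 220 of the Lost Notebook.

Since then, Berndt, Dixit, Gupta and Zaharescu \cite{BDGZ} have developed Abel--Plana formulas in this setting. Ribeiro and Yakubovich \cite{RY} worked with two parameters and extended, among other results, the Ramanujan--Guinand formula and the transformation of the Dedekind eta function. Gautam and Kumar \cite{GK} found the analogue of \eqref{dg} for Koshliakov's second zeta function $\eta_p(s)$. For positive $m$, identities of the shape \eqref{dg} for two arbitrary Dirichlet series follow from the convolution theorem of Chavan, Chavan, Vignat and Wakhare \cite{CCVW}. Complex exponents $w$ were treated in the classical case by Lewis and Zagier \cite{LZ}, Bettin and Conrey \cite{BC}, and Dixit, Kesarwani and Kumar \cite{DKK}.

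Two questions remain. What replaces \eqref{dg} when $2m+1$ is an arbitrary complex number? And do Koshliakov's series satisfy further identities, as the classical ones do? Theorem \ref{main1} answers the first question. Theorem \ref{main2}, our principal result, answers the second: apart from Koshliakov's evaluation of $\zeta_p(2m)$, the formula \eqref{dg}, its case $m=0$ and its two-parameter form account for every algebraic relation that holds identically in the parameters.

\section{Some functions and results from Koshliakov's theory}\label{prelim}

Powers and logarithms take their principal values unless they are being continued along a path. We write $\int_{(d)}$ for an integral along the line $\Re s=d$. Put
\begin{gather*}
\rho_p(y)=\frac{p-y}{p+y},\qquad\theta_p(y)=\rho_p(y)e^{-2\pi y},\qquad K_p(y)=\frac{\theta_p(y)}{1-\theta_p(y)},\\
C_p(y)=1+2K_p(y)=\frac{p\cosh\pi y+y\sinh\pi y}{p\sinh\pi y+y\cosh\pi y}.
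\end{gather*}
The function $C_p$ is odd, and
\begin{equation}\label{ric}
K_p'(y)=-\Big(2\pi+\frac{2p}{p^2-y^2}\Big)K_p(y)\big(1+K_p(y)\big).
\end{equation}
Hence $C_p^{(r)}(y)$ is a polynomial in $K_p(y)$ of exact degree $r+1$, with coefficients rational in $p$ and $y$. Next, let
\[
E(z,p)=\cos\pi z+p\,\frac{\sin\pi z}{z},\qquad f(z)=-z\cot\pi z,\qquad W(z)=\Big(1-\frac{\sin2\pi z}{2\pi z}\Big)^{-1}.
\]
Then $E(z,p)=0$ if and only if $p=f(z)$. In that case, for $z\ne0$,
\begin{equation}\label{fprime}
W(z)=\frac{z^2+p^2}{z^2+p^2+p/\pi},\qquad f'(z)=\frac\pi z\Big(z^2+p^2+\frac p\pi\Big).
\end{equation}
Thus $L_{p,q}(w,x)=\sum_jW(\la_j)\la_j^{-w}K_q(\la_jx)$. For $p\neq0$, the nonzero poles of $C_p$ are the points $i\la$ with $E(\la,p)=0$. There $\theta_p(i\la)=1$, and if $\la$ is a simple zero then the residue of $C_p$ is $W(\la)/\pi$.

We need the following results of Koshliakov \cite[Chapter 1]{K}, which are also recorded in \cite{DG,RY}. The functions $\zeta_p(s)$ and $\eta_p(s)$ are holomorphic in $\CC$ except for simple poles at $s=1$, with residues $1$ and $(1+\frac1{\pi p})^{-1}$. They have polynomial growth in vertical strips, and
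\begin{gather}
\zeta_p(1-s)=\chi(s)\eta_p(s),\qquad\chi(s):=2(2\pi)^{-s}\Gamma(s)\cos\frac{\pi s}2,\label{fe}\\
\int_0^\infty K_p(y)y^{s-1}\,dy=(2\pi)^{-s}\Gamma(s)\eta_p(s)\qquad(\Re s>1).\label{mel}
\end{gather}
His analogue of Euler's formula can be written as
\begin{equation}\label{euler}
C_p(y)=-\frac2\pi\sum_{j=0}^\infty(-1)^j\zeta_p(2j)y^{2j-1}\quad(0<|y|<\la_1),\qquad\zeta_p(-2j)=0\quad(j\ge1).
\end{equation}
It evaluates $\zeta_p(2m)$, for every $m\in\ZZ$, as an element of $\QQ(\pi,p)$.

To treat $\zeta_p$ and $\eta_p$ together, we use locally finite complex measures supported on a half-line $[\delta,\infty)$ with $\delta>0$, and write $Z_\mu(s)=\int u^{-s}\,d\mu(u)$. Call $\mu$ \emph{admissible} if there is a second such measure $\mu^*$ with the following properties. Both $Z_\mu$ and $Z_{\mu^*}$ converge absolutely for some real $s<2$. They continue to $\CC$, with at most a simple pole at $s=1$ and with polynomial growth in vertical strips. Finally,
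\[
Z_\mu(1-s)=\chi(s)Z_{\mu^*}(s).
\]
Since $\chi(s)\chi(1-s)=1$, the measure $\mu^*$ is admissible too, and $\mu^{**}=\mu$. We set
\begin{gather}
Z_\mu(s)=\frac{b_\mu}{s-1}+\gamma_\mu+O(s-1),\qquad K_\mu(y)=\int e^{-2\pi uy}\,d\mu^*(u),\nonumber\\
M_\mu(s)=(2\pi)^{-s}\Gamma(s)Z_{\mu^*}(s)=\frac{Z_\mu(1-s)}{2\cos(\pi s/2)},\qquad L_{\mu,\nu}(w,x)=\int u^{-w}K_\nu(ux)\,d\mu(u).\label{M}
\end{gather}
The measure $\mu_\infty=\sum_{n\ge1}\delta_n$ is admissible, with $\mu_\infty^*=\mu_\infty$.

\begin{lemma}\label{adm}
The measure $\mu_p=\sum_jW(\la_j)\delta_{\la_j}$ is admissible. Moreover $Z_{\mu_p^*}=\eta_p$ and $K_{\mu_p}=K_p$, so that $L_{\mu_p,\mu_q}=L_{p,q}$.
\end{lemma}

\begin{proof}
Since $\rho_p(y)=-1+2p/(p+y)$, we have $\rho_p(y)^k-(-1)^k=\int_0^\infty e^{-2\pi uy}h_k(u)\,du$, where $h_k$ is a polynomial times $e^{-2\pi pu}$. On the imaginary axis $|\rho_p|=1$, so the left side is $O(\min(1,k/|y|))$ and its derivative is $O(k/(1+|y|^2))$. Plancherel's theorem gives $\|h_k\|_2\ll k^{1/2}$ and $\|uh_k\|_2\ll k$. The Cauchy--Schwarz inequality on $[0,\sqrt k]$ and on $[\sqrt k,\infty)$ then gives $\|h_k\|_1\ll k^{3/4}$. Hence
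\[
\mu_p^*:=\sum_{k\ge1}\big\{(-1)^k\delta_k+h_k(u-k)\mathbf 1_{u>k}\,du\big\}
\]
satisfies $\int u^{-s}\,d|\mu_p^*|<\infty$ for $s>7/4$. Its Laplace transform is $\sum_k\theta_p^k=K_p$, and \eqref{mel} shows that $Z_{\mu_p^*}=\eta_p$.
\end{proof}

\section{New results on Koshliakov's Lambert series}\label{results}

\subsection{Transformations with an arbitrary complex exponent}

\begin{theorem}\label{main1}
Let $\mu$ and $\nu$ be admissible, let $w\in\CC$, and let $n\ge1$ be an integer with $2n>\Re w$. Then, for $\Re x>0$,
\begin{equation}\label{maineq}
L_{\mu,\nu}(w,x)-(ix)^{w-1}L_{\nu,\mu}(w,1/x)=R_n(w,x)+2i\cos\Big(\frac{\pi w}2\Big)\Psi_n(w,ix),
\end{equation}
where
\begin{align*}
R_n(w,x)&=-\frac{b_\nu}2Z_\mu(w)+\frac{b_\mu Z_\nu(w)}{2\sin(\pi w/2)}x^{w-1}-\frac1\pi\sum_{j=0}^n(-1)^jZ_\nu(2j)Z_\mu(w+1-2j)x^{2j-1},\\
\Psi_n(w,\tau)&=\frac1{2\pi i}\int_{(-2n)}M_\nu(s)M_\mu(1-w-s)\tau^{-s}\,ds.
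\end{align*}
The singularities of $R_n$ in $\Re w<2n$ are removable. The function $\Psi_n(w,\tau)$ is holomorphic in the whole cut plane $|\arg\tau|<\pi$, and for $\tau>0$,
\begin{equation}\label{psi}
\Psi_n(w,\tau)=\int_0^\infty K_\mu(t)\Big\{K_\nu(\tau t)+\frac{b_\nu}2+\frac1\pi\sum_{j=0}^n(-1)^jZ_\nu(2j)(\tau t)^{2j-1}\Big\}\frac{dt}{t^w}.
\end{equation}
\end{theorem}

For $\mu=\nu=\mu_\infty$ this is the continuation of the period function of an Eisenstein series \cite{LZ,BC}. The last term of \eqref{maineq} disappears when $w$ is an odd integer.

\begin{corollary}\label{odd}
For every integer $m\ne0$ and $\Re x>0$,
\begin{align}\label{oddeq}
\tfrac{b_\nu}2Z_\mu(2m+1)+L_{\mu,\nu}(2m+1,x)&=(-x^2)^m\Big\{\tfrac{b_\mu}2Z_\nu(2m+1)+L_{\nu,\mu}(2m+1,1/x)\Big\}\nonumber\\
&\quad-\frac1\pi\sum_{j=0}^{m+1}(-1)^jZ_\nu(2j)Z_\mu(2m+2-2j)x^{2j-1}.
\end{align}
This also holds for $m=0$ if $Z_\mu(1)$ and $Z_\nu(1)$ are read as $\gamma_\mu$ and $\gamma_\nu$, and $\frac12b_\mu b_\nu\log x$ is added to the right side.
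\end{corollary}

The choice $\mu=\nu=\mu_p$ gives \eqref{dg} and \cite[Theorem 4.5]{DG}. The choice $\mu=\nu=\mu_p^*$ gives the formula of Gautam and Kumar for $\eta_p(2m+1)$.

\subsection{The relation from the Lost Notebook as the case $w=0$}
The Mellin integrand in Theorem \ref{main1} for the pair $(\mu,\nu^*)$ at $w=0$ yields the second modular relation of Dixit and Gupta, now for two admissible measures. For $y,\alpha>0$, and with $\gamma$ denoting Euler's constant, define
\begin{align*}
\phi_\mu(y)&=-2\pi\int_0^\infty\Big(K_\mu(t)-\frac{b_{\mu^*}}{2\pi t}+\frac{b_\mu}2\Big)e^{-2\pi yt}\,dt,\\
F_{\mu,\nu}(\alpha)&=\sqrt\alpha\left\{\frac{b_\mu\gamma_\nu+b_\nu\gamma_\mu-b_\mu b_\nu(\gamma+\log2\pi\alpha)}{2\alpha}+\int\phi_\mu(u\alpha)\,d\nu(u)\right\}.
\end{align*}

\begin{theorem}\label{p220}
If $\mu,\nu$ are admissible and $\alpha,\beta>0$ satisfy $\alpha\beta=1$, then
\[
F_{\mu,\nu}(\alpha)=F_{\nu,\mu}(\alpha)=F_{\mu^*,\nu^*}(\beta)=-\frac12\int_{-\infty}^\infty Z_{\mu^*}(\tfrac12-it)Z_\nu(\tfrac12+it)\frac{\alpha^{-it}}{\cosh\pi t}\,dt.
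\]
\end{theorem}

The relation in \cite[Section 4.2]{DG} is the case $\mu=\mu_p+\mu_p^*$, $\nu=\mu_\infty$. Taking $\nu=\mu_q+\mu_q^*$ replaces the product $\Xi_p\Xi$ appearing there by $\Xi_p\Xi_q$.

\subsection{All algebraic relations}
Let $p_1,\dots,p_N$ be independent positive variables; the setting of \cite{DG} is $N=1$. Put $\zt_p(w)=\zeta_p(w)-1/(w-1)$. Let $\mathcal F$ be the family of functions of $(p_1,\dots,p_N)$ consisting of all
\[
\partial_w^k\zt_{p_a}(w)\quad\text{and}\quad\partial_w^k\partial_x^rL_{p_a,p_b}(w,x)\qquad(w\in\CC,\ \Re x>0,\ k,r\ge0,\ 1\le a,b\le N).
\]
Here $w$ and $x$ label the members of the family; they are not variables. Fix a subset $X$ of $\{\Re x>0\}\setminus\{1\}$ containing exactly one of $x$ and $1/x$ for each $x\neq1$. Let $\mathcal B$ be obtained from $\mathcal F$ by deleting, for all $m\in\ZZ$ and $r\ge0$,
\begin{enumerate}
\item[(a)] the values $\zt_{p_a}(2m)$;
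\item[(b)] the values $\partial_x^rL_{p_a,p_b}(2m+1,x)$ with $a>b$, or with $a=b$ and $1/x\in X$;
\item[(c)] the values $\partial_x^rL_{p_a,p_a}(2m+1,1)$ with $m+r$ odd.
\end{enumerate}
These are the members that \eqref{euler} and Corollary \ref{odd} allow us to eliminate.

\begin{theorem}\label{main2}
The family $\mathcal B$ is algebraically independent over $\CC(p_1,\dots,p_N)$. Consequently, the ideal of all algebraic relations among the members of $\mathcal F$ over this field is generated by the evaluations \eqref{euler} and by the identities of Corollary \textup{\ref{odd}} for $\mu=\mu_{p_a}$, $\nu=\mu_{p_b}$, together with their derivatives in $x$.
\end{theorem}

This has numerical consequences.

\begin{corollary}\label{num}
Let $N=1$ and let $\mathbb F$ be a countable subfield of $\CC$. For all $p>0$ outside a countable set, the values at $p$ of the members of $\mathcal B$ with $w,x\in\mathbb F$ are algebraically independent over $\mathbb F(p)$. In particular, for all but countably many $p$, the numbers
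\[
\zeta_p(3),\ \zeta_p(5),\ \zeta_p(7),\ \dots,\qquad\eta_p(2),\ \eta_p(3),\ \eta_p(4),\ \dots
\]
are algebraically independent over $\QQ(\pi,p)$.
\end{corollary}

An infinite exceptional set is unavoidable, since the nonconstant real-analytic function $\zeta_p(3)$ is rational for a dense set of $p$. The next corollary shows that the inversion is the only modular substitution that survives the deformation.

\begin{corollary}\label{rigid}
Fix $w\in\CC$, and put $\mathcal L(\tau)=L_{p,p}(w,-i\tau)$ for $\Im\tau>0$. For all $p>0$ outside a countable set, the following holds for every $V=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\ne\pm I$ in $\mathrm{SL}_2(\ZZ)$. The functions $\mathcal L(\tau)$ and $\mathcal L(V\tau)$ are algebraically dependent over $\CC(\tau,\log(c\tau+d),(c\tau+d)^w)$ if and only if $w$ is an odd integer and $V\tau=-1/\tau$.
\end{corollary}

Dixit and Gupta \cite[Section 7]{DG} asked for closed forms for $\zeta_p(-2k-1)$ and $\eta_p(2k)$. Gautam and Kumar \cite{GK} expressed these values through the Taylor coefficients of $t\sum_jW(\la_j)e^{-\la_jt}$. Our last result shows that, unlike $\zeta_p(2k)$, they cannot be written in finite terms using elementary functions of $p$, incomplete gamma functions $\Gamma(s,2\pi p)$, or other differentially algebraic functions.

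\begin{theorem}\label{ade}
For each $m\in\ZZ$, the function $p\mapsto\zt_p(2m+1)$ satisfies no nontrivial algebraic differential equation with coefficients meromorphic in $\CC$. The same is true of $\eta_p(2k)$ for each $k\ge1$.
\end{theorem}

\section{Proof of Theorem \ref{main1} and associated results}

We use the Mellin transform method of \cite{DG,BC}.

\begin{proof}[Proof of Theorem \textup{\ref{main1}}]
By \eqref{M}, we have $M_\nu(s)\ll|\Im s|^Ae^{-\pi|\Im s|/2}$ as $|\Im s|\to\infty$ in any vertical strip, for some $A$. This justifies the shifts of contour below, and shows that $\Psi_n$ is holomorphic for $|\arg\tau|<\pi$. The two expressions in \eqref{M} also show that $M_\nu$ has at most simple poles, at $s=0$ and at $s=1-2j$ for $j\ge0$. The residues are $-b_\nu/2$ and $(-1)^{j+1}Z_\nu(2j)/\pi$.

For large $d$ we have $K_\nu(y)=\frac1{2\pi i}\int_{(d)}M_\nu(s)y^{-s}\,ds$, and so
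\begin{equation}\label{Lint}
L_{\mu,\nu}(w,x)=\frac1{2\pi i}\int_{(d)}M_\nu(s)Z_\mu(s+w)x^{-s}\,ds.
\end{equation}
Move the line to $\Re s=-2n$. For $w\notin\ZZ$, the residues at $0$, at $1-w$ and at $1-2j$ $(0\le j\le n)$ add up to $R_n(w,x)$. Therefore
\begin{equation}\label{first}
L_{\mu,\nu}(w,x)=R_n(w,x)+\frac1{2\pi i}\int_{(-2n)}2\sin\frac{\pi(s+w)}2\,M_\nu(s)M_\mu(1-w-s)x^{-s}\,ds.
\end{equation}
The left side and the integral are holomorphic in $\Re w<2n$. Hence so is $R_n$, and \eqref{first} holds for all such $w$.

Now write \eqref{Lint} for $L_{\nu,\mu}(w,1/x)$ and replace $s$ by $1-w-s$. The integrand becomes $M_\mu(1-w-s)Z_\nu(1-s)x^{1-w-s}$, which has no pole in $\Re s\le-2n$. Thus
\begin{equation}\label{second}
(ix)^{w-1}L_{\nu,\mu}(w,1/x)=\frac{-ie^{\pi iw/2}}{2\pi i}\int_{(-2n)}2\cos\frac{\pi s}2\,M_\nu(s)M_\mu(1-w-s)x^{-s}\,ds.
\end{equation}
We obtain \eqref{maineq} by subtracting \eqref{second} from \eqref{first} and using
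\[
\sin\frac{\pi(s+w)}2+ie^{\pi iw/2}\cos\frac{\pi s}2=ie^{-\pi is/2}\cos\frac{\pi w}2.
\]

The same shift shows that the expression in braces in \eqref{psi} equals $\frac1{2\pi i}\int_{(-2n)}M_\nu(s)(\tau t)^{-s}\,ds$, and that $K_\mu(t)=O(1/t)$ as $t\to0^+$. Since $K_\mu$ decays exponentially and has Mellin transform $M_\mu$, Fubini's theorem gives \eqref{psi}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{odd}}]
Put $w=2m+1$ in \eqref{maineq}. The terms with $j>m+1$ drop out, because the functional equation makes $Z_\mu$ vanish at the negative even integers. For $m=0$, let $w\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{p220}}]
Choose $d\in(1,2)$ such that $Z_\nu(d)$ converges absolutely. The expression in parentheses in the definition of $\phi_\mu$ equals $\frac1{2\pi i}\int_{(d)}M_\mu(1-s)t^{s-1}\,ds$. Integrating first in $t$ and then against $\nu$, we find
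\[
\int\phi_\mu(u\alpha)\,d\nu(u)=-\frac1{2\pi i}\int_{(d)}\frac\pi{\sin\pi s}Z_{\mu^*}(1-s)Z_\nu(s)\alpha^{-s}\,ds.
\]
By the functional equation, the integrand equals
\[
\frac{\pi\Gamma(s)}{\sin(\pi s/2)}Z_\mu(s)Z_\nu(s)(2\pi\alpha)^{-s}.
\]
This is symmetric in $\mu$ and $\nu$, and its residue at $s=1$ is the first term in the braces defining $F_{\mu,\nu}$. Moving the line to $\Re s=\frac12$ gives the stated integral for both $F_{\mu,\nu}(\alpha)$ and $F_{\nu,\mu}(\alpha)$. Replacing $t$ by $-t$ turns it into the integral for $F_{\nu^*,\mu^*}(\beta)=F_{\mu^*,\nu^*}(\beta)$.
\end{proof}

\section{Proof of Theorem \ref{main2} and associated results}

It is convenient to replace $L_{p,q}$ by
\[
G_{p,q}(w,x)=\zt_p(w)+2L_{p,q}(w,x),
\]
which equals $\sum_jW(\la_j)\la_j^{-w}C_q(\la_jx)-1/(w-1)$ when $\Re w>1$. We continue all the functions to complex $p$. Most of them become multivalued, and we separate these by monodromy. This idea has precedents in the continuation of sums over a spectrum \cite{DT} and in the proof that $\tan x-x=a$ has no elementary solution \cite{KMZ}. The combinations that occur in \eqref{dg}, however, are single-valued. We separate those by their oscillation in the left half of the $p$-plane, using a derivation in the manner of Ax \cite{Ax}. Both arguments end with the following lemma.

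\subsection{Linear independence on the roots}
Let $\mathcal R$ be the span over $\CC(z)$ of the functions $z^w(\log z)^k$, where $w\in\CC$ and $k\ge0$.

\begin{lemma}\label{lin}
Let $p,q_1,\dots,q_n>0$ and $\Re x_h>0$, and suppose that the numbers $q_h/x_h$ are distinct. Let $P_0\in\mathcal R$, and let $P_1,\dots,P_n$ be polynomials over $\mathcal R$ without constant term. If
\[
P_0+\sum_{h=1}^nP_h\big(K_{q_h}(x_hz)\big)
\]
vanishes at $z=\la_j(p)$ for all large $j$, then $P_0=P_1=\dots=P_n=0$.
\end{lemma}

\begin{proof}
Since $K_q^e=\sum_{k\ge1}\binom{k-1}{e-1}\theta_q^k$ for $e\geq1$, we can write
\[
P_h\big(K_{q_h}(x_hz)\big)=\sum_{k\ge1}U_h(z,k)\,\theta_{q_h}(x_hz)^k.
\]
Here $U_h$ is a polynomial in $k$ over $\mathcal R$, and it is zero only if $P_h=0$. At $z=\la_j$ we have $e^{-2\pi iz}=\rho_p(iz)^{-1}$. The hypothesis therefore becomes
\begin{equation}\label{Vsum}
\sum_\omega V_\omega(\la_j)e^{-2\pi\omega\la_j}=0,
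\end{equation}
where $0\le\Im\omega<1$, $V_0=P_0$, and for $\omega\ne0$,
\begin{equation}\label{V}
V_\omega(z)=\sum_{kx_h=\omega+il}U_h(z,k)\,\rho_{q_h}(x_hz)^k\rho_p(iz)^{-l}\in\mathcal R.
\end{equation}
The last sum is over $h$, $k\ge1$ and $l\in\ZZ$, and it has at most one term for each $h$.

We claim that every $V_\omega$ is zero. Only finitely many of the $\omega$ that occur have real part below a given bound. If the claim fails, let $\sigma$ be the least real part of an $\omega$ with $V_\omega\ne0$. Since $|\rho_{q_h}(x_h\la_j)|\le1=|\rho_p(i\la_j)|$, the terms with $\Re\omega>\sigma$ contribute $O(e^{-2\pi(\sigma+\epsilon)\la_j})$ to \eqref{Vsum}, for some $\epsilon>0$. Expand the $V_\omega$ with $\Re\omega=\sigma$ at infinity in monomials $z^{a+ib}(\log z)^e$, and take the lexicographically largest pair $(a,e)$ that occurs. Divide \eqref{Vsum} by $e^{-2\pi\sigma\la_j}\la_j^a(\log\la_j)^e$ and use $\la_j=j-\frac12+o(1)$. This gives
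\[
\sum_{b,\beta}\alpha_{b,\beta}\,j^{ib}e^{-2\pi i\beta j}\longrightarrow0\qquad(j\to\infty),
\]
where the sum is over finitely many distinct pairs $(b,\beta)\in\RR\times[0,1)$ and the coefficients are not all zero. But $\sum_{j\le J}j^{-1+ib}e^{2\pi i\beta j}$ is bounded in $J$ unless $b=0$ and $\beta\in\ZZ$. So the logarithmic mean of the squared modulus of the left side is $\sum|\alpha_{b,\beta}|^2>0$. This contradiction proves the claim. In particular $P_0=0$.

Suppose that $U_1\ne0$. After applying a suitable $\CC(z)$-linear functional $\mathcal R\to\CC(z)$ to the identities $V_\omega=0$, we may assume that all the $U_h$ lie in $\CC(z)[k]$, still with $U_1\ne0$. Let $z_1=-q_1/x_1$. The order of $U_1(z,k)$ at $z_1$ is the same for all large $k$, and the orders of all the $U_h(z,k)$ at $z_1$ are bounded below. The function $\rho_{q_1}(x_1z)$ has a pole at $z_1$, while $\rho_{q_h}(x_hz)$ is finite there for $h\ne1$. Also $\rho_p(iz_1)\ne0,\infty$, because $\Re z_1<0$. Take $\omega\equiv kx_1\pmod{i\ZZ}$ with $k$ large. The term $h=1$ of \eqref{V} then has a pole of order $k+O(1)$ at $z_1$, and the other terms have poles of bounded order. This contradicts $V_\omega=0$. Hence $P_1=0$, and likewise every $P_h=0$.
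\end{proof}

\subsection{Continuation in $p$ and monodromy}
Fix $R>0$ and let $|p|<R$. On the boundary of the square $|\Re z|,|\Im z|\le J$, where $J$ is a positive integer, we have $|\tan\pi z|\le2$. By Rouch\'e's theorem, $E(\cdot,p)$ has exactly $2J$ zeros in this square once $J>2R$. The equation $B=1+\frac y\pi\arctan(py/B)$ has a holomorphic solution $B(p,y)=1+O(y^2)$ for $|p|<R$ and small $y$. So, if $J$ is large in terms of $R$, the zeros outside the square are simple and equal to $\pm\la_j(p)$, where
\[
\la_j(p)=B(p,y_j)/y_j,\qquad y_j=(j-\tfrac12)^{-1},\qquad j>J.
\]
The zeros inside are the roots of a monic polynomial with coefficients holomorphic in $p$, and they are simple for $p>0$. It follows that the set $\Sigma$ of those $p\in\CC$ for which $E(\cdot,p)$ has a multiple zero is closed, discrete and disjoint from $(0,\infty)$. Each zero continues along every path in $\CC\setminus\Sigma$. It does not vanish on the way, since $E$ is even in $z$. Let $\mathcal M$ be the field of meromorphic functions on $\CC\setminus\Sigma$.

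Expand $W(\la_j)B(p,y_j)^{-w}$ in powers of $y_j$, using \eqref{fprime}. For every $M$ this gives
\[
\sum_{j>J}W(\la_j)\la_j^{-w}=\sum_{l<M}A_l(p,w)\zeta(w+l,J+\tfrac12)+H_M(p,w),
\]
where $\zeta(\cdot,\cdot)$ is the Hurwitz zeta function, the $A_l$ are holomorphic, and $H_M$ is holomorphic for $|p|<R$ and $\Re w>1-M$. The residues at $w=1-l$ are holomorphic in $p$, and for $p>0$ they are those of $\zeta_p(w)$. So the left side minus $1/(w-1)$ is holomorphic for $|p|<R$ and all $w$. The corresponding tails of the Lambert series converge uniformly for $|p|<R$ when $J$ is large.

Let us say that a function $T(p)$ on $(0,\infty)$ has \emph{summand} $g$ if, for every $R$ and all large $J$,
\begin{equation}\label{summand}
T(p)=\sum_{j\le J}g(\la_j(p))+(\text{a function holomorphic in }|p|<R).
\end{equation}
Here $g$ is a meromorphic function of $\log z$, finite at $\la_j(p)$ and $e^{\pi i}\la_j(p)$ for $p>0$. We have shown that $\partial_w^k\zt_p(w)$ and $\partial_w^k\partial_x^rG_{p,q}(w,x)$ have the summands
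\begin{equation}\label{g}
g(z)=W(z)z^{-w}(-\log z)^kh(z),\qquad h(z)=1\ \text{ and }\ h(z)=z^rC_q^{(r)}(xz),
\end{equation}
respectively. In this formula either $q>0$ is fixed, or $q=p$, which is read as $f(z)$.

If $g$ is an even function of $z$, the finite sum in \eqref{summand} is symmetric in the $2J$ zeros, and so $T\in\mathcal M$. This applies to $\partial_x^rG_{p,p}(2m+1,x)$. For fixed $q>0$, the functions $\partial_w^k\partial_x^rG_{q,p}(w,x)$ also lie in $\mathcal M$, since the terms of $L_{q,p}$ are rational in $p$ and its tails converge locally uniformly.

Put $\Delta g(z)=g(e^{\pi i}z)-g(z)$.

\begin{lemma}\label{mono}
Let $T_1,\dots,T_n$ have summands $g_1,\dots,g_n$. Suppose that, for all but finitely many $p_0>0$, no nontrivial $\CC$-linear combination of the $\Delta g_a$ vanishes at $\la_j(p_0)$ for all large $j$. Then $T_1,\dots,T_n$ are algebraically independent over $\mathcal M$.
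\end{lemma}

\begin{proof}
For $p_0>0$ and $j\ge1$, we first construct a loop $\ell_j$ in $\CC\setminus\Sigma$, based at $p_0$, which increases $\log\la_j$ by $\pi i$ and leaves every other $\log\la_k$ unchanged. At $p=-1/\pi$ there is a double zero $z=0$, and by \eqref{fprime} all other zeros are simple. These other zeros are therefore holomorphic and nonzero in a small disc about $-1/\pi$. Join $\la_j(p_0)$ to a small $\epsilon>0$ by a path avoiding the closed countable set $\ZZ\cup f^{-1}(\Sigma)$. Let $\ell_j$ consist of the image of this path under $f$, then the closed curve $f(\epsilon e^{i\vartheta})$, $0\le\vartheta\le\pi$, and then the first part in reverse. On the middle part, the continuation of $\la_j$ makes half a turn about $0$, and the continuation of each other $\la_k$ is one of the holomorphic nonzero zeros. So $\ell_j$ has the required effect.

Suppose that $Q(T_1,\dots,T_n)=0$, where $Q$ is a nonzero polynomial over $\mathcal M$ of degree $d\geq1$. Choose $p_0$ as in the hypothesis, such that the coefficients of $Q$ are finite at $p_0$ and the homogeneous part $Q_d$ of degree $d$ remains nonzero there. Put $v_j=(\Delta g_a(\la_j(p_0)))_a\in\CC^n$. Continuing the relation along the loops $\ell_j$, for $j$ in a finite set $I$, gives
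\[
Q\Big((T_a(p_0))_a+\sum_{j\in I}v_j\Big)=0,
\]
with the coefficients evaluated at $p_0$. Take the alternating sum over all subsets $I$ of a set of $d$ distinct indices $j_1,\dots,j_d$. It shows that the symmetric multilinear form of $Q_d$ vanishes at $(v_{j_1},\dots,v_{j_d})$. By hypothesis every tail of the sequence $(v_j)$ spans $\CC^n$, so the sequence contains $d$ bases with disjoint sets of indices. Hence $Q_d=0$ at $p_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{ade}}]
Let $\Pi=z^2+p^2+p/\pi$. By \eqref{fprime}, the $r$th derivative of $\zt_p(2m+1)$ in $p$ has summand $g_r(z,f(z))$, where
\[
g_0=\frac{z^{-2m-1}(z^2+p^2)}\Pi,\qquad g_{r+1}=\Big(\partial_p+\frac z{\pi\Pi}\partial_z\Big)g_r.
\]
Each $g_r$ is odd in $z$, so $\Delta g_r=-2g_r$. By induction, $g_r=N_r/\Pi^{2r+1}$ with $N_r\in\CC[p,z,z^{-1}]$ and
\[
N_{r+1}\equiv-\tfrac2\pi(2r+1)z^2N_r\pmod\Pi.
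\]
For $p_0>0$, the rational function $g_r(z,p_0)$ thus has a pole of exact order $2r+1$ at $z=i\sqrt{p_0^2+p_0/\pi}$. A nontrivial linear combination of these functions is therefore a nonzero rational function, and has finitely many zeros. Lemma \ref{mono} now applies. Finally, by \eqref{fe}, $\eta_p(2k)$ is a nonzero constant multiple of $\zeta_p(1-2k)$.
\end{proof}

\subsection{The single-valued functions in the left half-plane}
In this subsection
\[
z=i\kappa,\qquad p=f(z)=-\kappa\coth\pi\kappa,\qquad\kappa\in\Omega_R:=\{|\kappa|>R,\ \Re\kappa>|\kappa|^{1/2}\}.
\]
Thus $p=-\kappa+o(1)$ and $W(z)=o(1)$ as $\kappa\to\infty$. Let $\mathcal A$ be the ring of functions of $\kappa$ that are holomorphic and of at most polynomial growth on $\Omega_R$ for some $R$. It contains $p$, $W(z)$, $\log z$ and all powers $z^w$. Define
\[
Y_1=W(z)z^{-w}C_p(xz),\qquad Y_2=(ix)^{w-1}W(z)z^{-w}C_q(z/x).
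\]

\begin{lemma}\label{dec}
Let $\Re x>0$ and $k,r\ge0$.
\begin{enumerate}
\item[(i)] If $q>0$ is fixed and $w\in\CC$, then $\partial_w^k\partial_x^r\big(G_{q,p}(w,x)-Y_2\big)\in\mathcal A$.
\item[(ii)] If $q=p$ and $w$ is an odd integer, then $\partial_x^r\big(G_{p,p}(w,x)-Y_1-Y_2\big)\in\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ range over a small closed disc $U$ about the given point, and in case (i) let $w$ range over a closed disc as well. All estimates are uniform in these variables, and $\kappa$ is large. Choose $\varphi>0$ with $5\varphi+|\arg x|<\pi/2$ on $U$, and consider the four open sectors $|\arg(u-\frac12)|<l\varphi$, $1\le l\le4$. For a small fixed $\epsilon>0$, each of the three points $z,-z,\kappa/x$ is within $\epsilon|\kappa|$ of at most one of the four boundaries. Let $S$ be one of the sectors whose boundary is at distance at least $\epsilon|\kappa|$ from all three.

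We first locate the poles. Let $\mathcal Y$ be a fixed closed subset of $\{\Re y\ge0\}$ which contains no nonzero point of $i\ZZ$, and in which $\Re y\gg|y|$ for large $y$. Then the only possible nonzero pole of $C_p$ in $\mathcal Y$ is $\kappa$. Indeed, such a pole satisfies $y\coth\pi y=\kappa\coth\pi\kappa$. The left side is bounded on bounded parts of $\mathcal Y$, so $y$ is large, and hence $y=\kappa+o(1)$. On the disc $|y-\kappa|\le1$ the derivative of $y\coth\pi y$ is $1+o(1)$, so $y=\kappa$.

Taking $\mathcal Y=U\cdot\overline S$, we see that the only possible pole of $C_p(xu)$ in $\overline S$ is $u=\kappa/x$. Taking $\mathcal Y=\{y:\Re y\ge0,\ iy\notin S\cup(-S)\}$, we see that every pair $\pm\la$ of zeros of $E(\cdot,p)$, except possibly $\pm z$, has a member in $S$. In case (i), all the $\la_j(q)$ lie in $S$.

Now orient $\partial S$ positively and put
\[
I=\frac12\int_{\partial S}u^{-w}\big\{C_p(xu)C_q(iu)+\operatorname{sgn}\Im u\big\}\,du+\frac{2^{w-1}-1}{w-1}.
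\]
By the choice of $S$, the functions $\rho_p(xu)$ and $\rho_q(\pm iu)$ are uniformly bounded on $\partial S$. So the expression in braces is $O(e^{-c|u|})$ for $|u|\ge u_0$, with $c>0$ and $u_0$ independent of $\kappa$. On the rest of $\partial S$ it is bounded, because $C_p(y)\to\coth\pi y$ locally uniformly away from $i\ZZ$. Hence $I$ is entire in $w$, and $I=O(1)$.

For $\Re w>1$, the term $\operatorname{sgn}\Im u$ contributes $-2^{w-1}/(w-1)$. To evaluate the rest of the integral, cut off $S$ along $\Re u=J$ and let the integer $J$ tend to infinity. On these segments $C_p(xu)\to1$, and $|C_q(iu)|\le1$ because $\Re\theta_q(iu)<0$. Assume that $p\notin\Sigma$, and exclude the finitely many $x\in U$ for which $Y_1$ or $Y_2$ has a pole. The residue theorem gives
\[
I=\sum_{\substack{\la\in S\\E(\la,q)=0}}W(\la)\la^{-w}C_p(x\la)-\frac1{w-1}-[\kappa/x\in S]\,Y_2,
\]
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. We continue this identity in $w$. In case (ii) the summand is even at the given $w$, so it does not matter which member of a pair $\pm\la$ is used. We obtain, in cases (i) and (ii) respectively,
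\begin{align*}
G_{q,p}-Y_2&=I-[\kappa/x\notin S]\,Y_2,\\
G_{p,p}-Y_1-Y_2&=I-[\kappa/x\notin S]\,Y_2-[z\in S\cup(-S)]\,Y_1.
\end{align*}

If $z\in S\cup(-S)$, then $|\Re(xz)|\gg|\kappa|$. If $\kappa/x\notin S$, then $\varphi/2\le|\arg(\kappa/x)|\le\pi-\varphi$, and so $|\Re(z/x)|\gg|\kappa|$. Moreover $\rho_p(xz)$ and $\rho_q(z/x)$ have finite nonzero limits, since $x\ne\pm i$. In these two situations, therefore, $\theta_p(xz)$ and $\theta_q(z/x)$ respectively are close to $0$ or $\infty$, and the corresponding value of $C_p$ or $C_q$ is bounded. So both right sides are $O(|\kappa|^A)$ for some $A$.

This bound makes the singularities at the excluded $x$ removable, and Cauchy's estimates give the same bound for the derivatives in $w$ and $x$. As functions of $\kappa$, these derivatives are meromorphic on $\Omega_R$ outside the discrete set where $p\in\Sigma$. Being of polynomial growth, they belong to $\mathcal A$.
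\end{proof}

\begin{lemma}\label{der}
On the field generated by $\mathcal A$ and the functions $e^{-2\pi yz}$, $y\in\CC$, there is a derivation $D$ which vanishes on $\mathcal A$ and satisfies $De^{-2\pi yz}=(\Re y)\,e^{-2\pi yz}$. In particular, if $\Re y>0$, and $q>0$ is fixed or $q=p$, then
\begin{equation}\label{DK}
DK_q(yz)=(\Re y)\,K_q(yz)\big(1+K_q(yz)\big).
\end{equation}
\end{lemma}

\begin{proof}
We use the following consequence of the theorem of Ahlfors and Heins \cite{AH}. If $F\not\equiv0$ is bounded and holomorphic in $\Re s>s_0$, then there is a real $c$ such that $t^{-1}\log|F(s_0+te^{i\vartheta})|\to c\cos\vartheta$ as $t\to\infty$, for almost all $\vartheta\in(-\frac\pi2,\frac\pi2)$.

For large $s_0$, the map $\kappa=s+s^{2/3}$ takes $\Re s>s_0$ into $\Omega_R$. If $h\in\mathcal A$ is nonzero, the theorem applies to $s^{-A}h(\kappa)$ for large $A$. So for real $a$, along almost every ray,
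\[
t^{-1}\log|h(\kappa)e^{ia\kappa}|\longrightarrow c_h\cos\vartheta-a\sin\vartheta.
\]
In a finite sum of such terms with distinct $a$, these limits are distinct for almost every $\vartheta$. One term then dominates, and the sum is not zero. Hence the functions $e^{ia\kappa}$, $a\in\RR$, are linearly independent over the field of fractions $\mathcal N$ of $\mathcal A$.

The $\mathcal N$-linear map with $De^{-2\pi ia\kappa}=ae^{-2\pi ia\kappa}$ is therefore a well-defined derivation of the ring they span, and it extends to the field of fractions. For $y=a+ib$ we have $e^{-2\pi yz}=e^{-2\pi ia\kappa}e^{2\pi b\kappa}$, and $e^{2\pi b\kappa}\in\mathcal N$ because $e^{-2\pi|b|\kappa}$ is bounded. Finally, \eqref{DK} follows from $\rho_q(yz)\in\mathcal N$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \textup{\ref{main2}}]
We argue by induction on $N$, the case $N=0$ being empty. Suppose that finitely many members of $\mathcal B$ satisfy a nontrivial relation. Let $\mathcal X$ be the finite set consisting of the points $x$ that occur and their reciprocals. Put $p=p_N$, clear denominators, and regard the relation as a polynomial in $p$ and in the members that involve $p$. By the induction hypothesis, one of its coefficients is a nonzero continuous function of $p_1,\dots,p_{N-1}$. We can therefore fix values $q_1,\dots,q_{N-1}$ of these variables for which the relation remains nontrivial and the numbers $q_a/x$, for $a<N$ and $x\in\mathcal X$, are distinct. Call $p_0>0$ \emph{good} if these numbers also differ from all $p_0/x$ with $x\in\mathcal X$. All but finitely many $p_0$ are good.

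Let $\mathcal Q=\{q_1,\dots,q_{N-1}\}$. Replacing $L$ by $G$ is an invertible affine change of variables over $\CC(p)$. After this change, the members that involve $p$ are of two kinds, always with $x\in\mathcal X$.
\begin{enumerate}
\item[(I)] The functions $\partial_w^k\zt_p(w)$, except when $k=0$ and $w$ is even; and the functions $\partial_w^k\partial_x^rG_{p,q}(w,x)$ with $q\in\mathcal Q\cup\{p\}$, except when $k=0$ and $w$ is odd.
\item[(II)] The functions $\partial_x^rG_{p,p}(2m+1,x)$ with $x\in X$, or with $x=1$ and $m+r$ even; and all the functions $\partial_w^k\partial_x^rG_{q,p}(w,x)$ with $q\in\mathcal Q$.
\end{enumerate}
Those of kind (II) lie in $\mathcal M$. The next two steps therefore give a contradiction.

\smallskip
\emph{Step 1. The functions of kind \textup{(I)} are algebraically independent over $\mathcal M$.}
In \eqref{g} we have $h(-z)=\varepsilon h(z)$, where $\varepsilon=1$ for $h=1$ and $\varepsilon=-1$ otherwise. Hence
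\[
\Delta g(z)=(-1)^kW(z)z^{-w}h(z)\big\{\varepsilon e^{-\pi iw}(\log z+\pi i)^k-(\log z)^k\big\}.
\]
The expression in braces is a polynomial in $\log z$. It has degree $k$ if $\varepsilon e^{-\pi iw}\ne1$. Otherwise it has degree $k-1$, because in that case $k=0$ has been excluded. For fixed $h$, the functions $z^{-w}\{\cdots\}$ are thus linearly independent over $\CC$.

Let $p_0$ be good. Since $C_q^{(r)}$ has exact degree $r+1$ in $K_q$, Lemma \ref{lin} shows that no nontrivial combination of the different $h$, with coefficients in $\mathcal R$, vanishes at $\la_j(p_0)$ for all large $j$. So the hypothesis of Lemma \ref{mono} holds.

\smallskip
\emph{Step 2. The functions of kind \textup{(II)} are algebraically independent over $\CC(p)$.}
Suppose that $Q(p,T_1,\dots,T_n)=0$, where the $T_a$ are distinct members of kind (II) and $Q$ is a nonzero polynomial of least total degree in the $T_a$. By minimality, the functions
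\[
Q_a(p)=\frac{\partial Q}{\partial T_a}(p,T_1(p),\dots,T_n(p))\in\mathcal M
\]
are not all zero. Put $p=f(z)$ with $z=i\kappa$. By Lemma \ref{dec} we have $T_a-Y^{(a)}\in\mathcal A$, where $Y^{(a)}$ is the corresponding derivative of $Y_2$ or of $Y_1+Y_2$. Applying $D$ to the relation gives
\begin{equation}\label{linear}
\sum_aQ_a(f(z))\,DY^{(a)}=0.
\end{equation}

By \eqref{ric}, each $Y^{(a)}/W(z)$ is a sum of polynomials, each in a single function $K=K_q(yz)$ with $q\in\mathcal Q\cup\{p\}$ and $y\in\mathcal X$. The coefficients are combinations of the $z^{-w}(\log z)^k$ over $\CC(p,z)$. By \eqref{DK}, $D$ acts on such a polynomial as $(\Re y)K(1+K)\,\partial/\partial K$. Thus the left side of \eqref{linear} is meromorphic in $z$ on the plane cut along $(-\infty,0]$, outside a closed countable set. By analytic continuation it vanishes there.

Choose a good $p_0$ at which the $Q_a$ are finite and not all zero, and put $z=\la_j(p_0)$ in \eqref{linear}. With $p=p_0$ in the coefficients, collect terms as
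\[
\sum_aQ_a(p_0)Y^{(a)}=W(z)\sum_{q,y}P_{q,y}\big(K_q(yz)\big),
\]
where the $P_{q,y}$ are polynomials over $\mathcal R$. Lemma \ref{lin} shows that $(\Re y)K(1+K)P_{q,y}'(K)=0$. Since $\Re y>0$, every $P_{q,y}$ is constant in $K$.

Among the $T_a$ with $Q_a(p_0)\ne0$, take one for which $r$ is largest, and let $x$ be its argument. Below, $\sum'$ runs over the members having the same pair of parameters, the same $x$ and the same $r$ as this one.

If it is a derivative of $G_{q,p}$ with $q\in\mathcal Q$, then the coefficient of $K^{r+1}$ in $P_{q,1/x}$ is a nonzero rational function of $z$ times
\[
{\sum_a}'\,Q_a(p_0)(ix)^{w_a}z^{-w_a}\big(\log(ix)-\log z\big)^{k_a}.
\]
This is not zero, because the pairs $(w_a,k_a)$ are distinct.

If it is a derivative of $G_{p,p}$, then the coefficient of $K^{r+1}$ in $P_{p,x}$ is a nonzero rational function times ${\sum_a}'\,Q_a(p_0)z^{-2m_a-1}$, which again is not zero. Indeed, for $x\in X$ only the terms $Y_1$ contribute, since $1/x\notin X\cup\{1\}$. For $x=1$, the terms $Y_1$ and $Y_2$ together give the factor $1+(-1)^{m_a+r}=2$.

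In both cases some $P_{q,y}$ is not constant. This contradiction completes Step 2, and proves that $\mathcal B$ is algebraically independent.

\smallskip
It remains to identify the ideal of relations. The members (a) are eliminated by \eqref{euler}, and the members (b) by Corollary \ref{odd} and its derivatives. For $\mu=\nu=\mu_p$, differentiate the identity of Corollary \ref{odd} $r$ times at $x=1$. The derivative $\partial_x^rL_{p,p}(2m+1,1)$ appears with coefficient $1-(-1)^{m+r}$, and all other derivatives have lower order. This eliminates the members (c), by induction on $r$. Modulo the stated identities, every relation in $\mathcal F$ thus reduces to a relation in $\mathcal B$, which must be trivial.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{num}}]
There are countably many nonzero polynomials over $\mathbb F$ in $p$ and the members in question. By Theorem \ref{main2}, each gives a nonzero real-analytic function on $(0,\infty)$, which has countably many zeros. For the last assertion take $\mathbb F=\QQ(\pi)$. By \eqref{fe}, for $k\ge1$ the numbers $\eta_p(2k)$ and $\eta_p(2k+1)$ are nonzero rational multiples of $\pi^{2k}\zeta_p(1-2k)$ and $\pi^{2k}\zeta_p'(-2k)$, respectively.
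\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{rigid}}]
Corollary \ref{odd} gives the dependence in the stated case. For the converse, let $\mathbb F$ be generated by $i$, $\pi$, $w$ and all the numbers $\log\xi$ and $\xi^w$ with $0\ne\xi\in\QQ(i)$. Take $p$ outside the exceptional set of Corollary \ref{num}.

Suppose that, in any other case, there is a nontrivial polynomial relation, involving $t$ complex constants. Choose $t+1$ points $\tau_l\in\QQ(i)$ in the upper half-plane at which it remains nontrivial, such that the $2t+2$ points $\tau_l,V\tau_l$ are distinct. If $w$ is odd, require also that this set of points be disjoint from its image under $\tau\mapsto-1/\tau$. By Corollaries \ref{odd} and \ref{num}, the values of $\mathcal L$ at these $2t+2$ points are algebraically independent over $\mathbb F$. The relation, however, bounds their transcendence degree by $t+(t+1)$, a contradiction.
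\end{proof}

\section{Concluding remarks}

We end with three questions that are not settled here.

1. Corollary \ref{num} does not identify its exceptional set. We do not know whether $\zeta_p(3)$ is irrational for any given rational $p$. Our method varies $p$, and so it says nothing about the numbers $\zeta(2m+1)$ at the endpoint $p=\infty$.

2. The exceptional set in Corollary \ref{rigid} may be an artefact of the proof. Does that corollary hold for every $p\in(0,\infty)$?

3. Theorem \ref{main2} covers the Lambert series of Dixit and Gupta and their two-parameter versions. Through \eqref{fe} it also covers the values of $\eta_p$. It does not cover the series $L_{\mu,\nu}$ in which one of the measures is $\mu_p^*$, although Theorem \ref{main1} transforms these as well. It would be interesting to determine all relations in this larger family.

\end{document}
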